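\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problemA}{Problem~A}
\newtheorem*{problemB}{Problem~B}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\e}{\mathsf e}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Kb}{\mathsf{K^b}}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\Dsg}{\mathsf{D_{sg}}}
\DeclareMathOperator{\For}{\mathsf{For}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
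\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\smod}{\mathsf{mod}}

\begin{document}

\title{Equivariant singular equivalences via underived adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Karakikes, Kontogeorgis and Psaroudakis on finite group actions on abelian recollements. The key observation is that the quotient functor induces a singular equivalence as soon as it preserves and reflects the complexes that vanish in the singularity category. Its left adjoint, applied termwise and without being derived, is then a quasi-inverse. This condition passes directly to and from equivariant categories. The argument needs neither idempotent completeness nor enough projectives.
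\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and the Main Results}

When a finite group $G$ acts on an abelian category $\B$, the objects equipped with a compatible $G$-structure form an abelian category $\B^G$. Modules over skew group rings and sheaves on quotient stacks arise in this way. Since the work of Reiten and Riedtmann \cite{RR}, one expects homological properties to pass between $\B$ and $\B^G$ when $|G|$ is invertible. Karakikes, Kontogeorgis and Psaroudakis \cite{KKP} examined this principle for recollements and the singular equivalences they induce. In this note we prove their two main theorems from the definitions, and we remove some hypotheses from the second one.

Recollements go back to Beilinson, Bernstein and Deligne \cite{BBD}. For abelian categories, a \textbf{recollement} $\mathsf{R_{ab}}(\A,\B,\C)$ consists of functors
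\[
\begin{tikzcd}
\A \arrow[rr,"\mathsf i" description] && \B \arrow[ll,bend left,"\mathsf p"] \arrow[ll,bend right,"\mathsf q"'] \arrow[rr,"\e" description] && \C \arrow[ll,bend left,"\mathsf r"] \arrow[ll,bend right,"\mathsf l"']
\end{tikzcd}
\]
such that $\mathsf q\dashv\mathsf i\dashv\mathsf p$ and $\mathsf l\dashv\e\dashv\mathsf r$, the functors $\mathsf i,\mathsf l,\mathsf r$ are fully faithful, and the essential image of $\mathsf i$ is $\Ker\e$. In particular $\e$ is exact. We identify $\A$ with $\Ker\e$. The first question of \cite{KKP} is the following.

\begin{problemA}
Which actions of $G$ on $\B$ extend to the whole recollement?
\end{problemA}

\begin{thmA}[{\cite[Theorem~A]{KKP}}]
Suppose that a finite group $G$ acts on the middle term of $\mathsf{R_{ab}}(\A,\B,\C)$. These two conditions are equivalent:
\begin{itemize}
\item[(i)] There is an action of $G$ on $\C$ for which $\e$ is a $G$-functor.
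\item[(ii)] The subcategory $\A$ is stable under the action on $\B$.
\end{itemize}
When they hold, the six functors lift to a recollement $\mathsf{R_{ab}}(\A^G,\B^G,\C^G)$.
\end{thmA}

In this case the recollement is said to \textbf{lift to a $G$-equivariant recollement}. The resulting equivalence $\B^G/\A^G\simeq\C^G$ is due to Chen, Chen and Zhou \cite[Corollary~4.4]{CCZ}. Our proof writes down the action on $\C$ by a formula and does not use Gabriel quotients.

The second question concerns the singularity category $\Dsg(\B)=\Db(\B)/\Kb(\Proj\B)$ of Buchweitz \cite{Buch} and Orlov \cite{Orlov}. An exact functor \textbf{induces a singular equivalence} if its derived functor descends to an equivalence of singularity categories.

\begin{problemB}
Is the property of inducing a singular equivalence shared by $\e$ and $\e^G$?
\end{problemB}

\begin{thmB}
Suppose that $\mathsf{R_{ab}}(\A,\B,\C)$ lifts to a $G$-equivariant recollement, and consider the statements:
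\begin{itemize}
\item[(i)] $\e$ induces a singular equivalence $\Dsg(\B)\to\Dsg(\C)$.
\item[(ii)] $\e^G$ induces a singular equivalence $\Dsg(\B^G)\to\Dsg(\C^G)$.
\end{itemize}
Then \textnormal{(ii)} implies \textnormal{(i)}. If $|G|$ is invertible in $\B$, then \textnormal{(i)} implies \textnormal{(ii)}.
\end{thmB}

This contains \cite[Theorem~B]{KKP}, which also assumes that $\B$ and $\C$ have enough projectives and that $\Dsg(\B^G)$ and $\Dsg(\C^G)$ are idempotent complete.

The two implications have different proofs in \cite{KKP}. The proof of (i)$\Rightarrow$(ii) goes through $\Dsg(\B)^G$. It uses the equivalence $\Db(\B^G)\simeq\Db(\B)^G$ of Chen \cite{ChenSep} and Elagin \cite{Elagin}, and Sun's theorem on equivariant Verdier quotients \cite[Theorem~3.9]{Sun}. The latter gives an equivalence only up to retracts, which is why idempotent completeness is assumed. The proof of (ii)$\Rightarrow$(i) uses the criterion for singular equivalence of Psaroudakis, Skarts\ae terhagen and Solberg \cite[Theorem~5.2]{PSS}. That criterion extends a theorem of Chen \cite{ChenSchur}, whose proof rests on Miyachi's localization theorem \cite{Miyachi}.

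More recently, Karakikes \cite{Kar} proved an analogue for cleft extensions, in which no retracts appear and the converse needs no invertibility. He also records how projective dimensions in $\B$ and $\B^G$ compare. Given enough projectives, one could shorten the proof of Theorem~B by inserting that comparison into the criterion of \cite{PSS}, but the work would then lie in the criterion.

We use none of these results. Call a bounded complex \emph{negligible} if it vanishes in the singularity category, and suppose that $\e$ preserves and reflects negligible complexes. Apply $\mathsf l$ to complexes term by term. Since $\e\mathsf l\cong\Id$, the functor $\mathsf l$ preserves negligible complexes, \emph{even if it is not exact}. Since $\e$ inverts the counit $\mathsf l\e\to\Id$, the cone of the counit is negligible. So $\mathsf l$ induces a quasi-inverse of $\Dsg(\e)$. Theorem~B thus becomes a statement about which objects are zero, and averaging over $G$ settles it. No resolutions are taken, and no group acts on a triangulated category.

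The ingredients have precedents. Adjoint pairs descend to Verdier quotients by \cite[Lemma~1.2]{Orlov}, and termwise adjoints on homotopy categories are a known tool for localizing derived categories; compare \cite[Section~5]{Krause}. Reflection of finite projective dimension is among the conditions for a singular equivalence in Kostas's work on cleft extensions \cite[Theorem~6.11]{Kostas}, where the adjoint is derived. The transfer by induction and restriction is that of \cite{RR}, and is also used in \cite{KKP,Kar}. Our contribution is the observation that the underived adjoint makes this transfer sufficient for the whole theorem.

The note is organized as follows. Section~\ref{sec:prelim} proves two standard lemmas on group actions, and Section~\ref{sec:rec} proves Theorem~A. Section~\ref{sec:sing} proves Theorem~B, and a reader who knows the two lemmas may start there. Section~\ref{sec:app}, which is not needed for the main results, recovers the criterion of \cite{PSS} and treats skew group rings of noetherian rings.

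\section{Equivariant Preliminaries}\label{sec:prelim}

Nothing in this section is new; the proofs are included to make the note self-contained. Throughout, $G$ is a finite group, and $\D$, $\E$ and the functors between them are additive. We call $|G|$ \textbf{invertible} in $\D$ if $|G|\cdot\mathrm{id}_X$ is invertible for every object $X$.

\subsection{Actions and Linearizations}

We follow the conventions of \cite{KKP}. An \textbf{action} of $G$ on $\D$ consists of auto-equivalences $\rho_g=(-)^g$ and isomorphisms $\theta_{g,h}\colon\rho_g\rho_h\to\rho_{hg}$ with
\begin{equation}\label{eq:action}
\theta_{g,kh}\circ\rho_g\theta_{h,k}=\theta_{hg,k}\circ\theta_{g,h}\rho_k .
\end{equation}
A \textbf{$G$-functor} is a functor $F\colon\D\to\E$ together with isomorphisms $\sigma_g\colon F\rho_g\to\rho_gF$ with
\begin{equation}\label{eq:functor}
\sigma_{hg}\circ F\theta_{g,h}=\theta_{g,h}F\circ\rho_g\sigma_h\circ\sigma_g\rho_h .
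\end{equation}
A \textbf{linearization} of $X\in\D$ is a family of isomorphisms $\chi_g\colon X\to X^g$ with $\chi_{hg}=\theta_{g,h}\circ(\chi_h)^g\circ\chi_g$. The pairs $(X,\chi)$ form the \textbf{equivariant category} $\D^G$. Its morphisms $(X,\chi)\to(Y,\psi)$ are the morphisms $f\colon X\to Y$ with $f^g\circ\chi_g=\psi_g\circ f$ for all $g$.

The forgetful functor $\For\colon\D^G\to\D$ is faithful and reflects isomorphisms. A $G$-functor $F$ induces a functor $F^G(X,\chi)=(FX,(\sigma_g\circ F\chi_g)_g)$, and $\For F^G=F\For$. If $\D$ is abelian, linearizations pass uniquely to kernels and cokernels because each $\rho_g$ is exact. Hence $\D^G$ is abelian, and a sequence in $\D^G$ is exact precisely when its image under $\For$ is.

\subsection{The Graded Category of an Action}

The Grothendieck construction \cite[Expos\'e~VI]{SGA1}, viewed as a graded category as in \cite{FW}, lets us compute with linearizations as with ordinary group actions.

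We first normalize. As $\rho_1$ is fully faithful, $\theta_{1,1}=\rho_1u$ for a unique isomorphism $u\colon\rho_1\to\Id$. Transporting all data along $u$, we may assume that $\rho_1=\Id$ and $\theta_{1,1}=\mathrm{id}$. By \eqref{eq:action} and \eqref{eq:functor}, the isomorphisms $\theta_{g,1}$, $\theta_{1,g}$ and $\sigma_1$ are then idempotent, so they are identities.

Let $\widetilde\D$ have the same objects as $\D$. An \textbf{arrow $X\to Y$ of degree $g$} is a morphism $X\to Y^g$ in $\D$. The composite of $a$, of degree $g$, with $b$, of degree $h$, is the arrow
\[
ba=\theta_{g,h}\circ b^g\circ a
\]
of degree $hg$. Composition is associative by \eqref{eq:action} and biadditive on arrows of fixed degrees. The arrows of degree $1$ form $\D$. The identity of $X^g$ gives an arrow $t_g\colon X^g\to X$ of degree $g$. It is invertible, because composition with it is the bijection $a\mapsto\theta_{h,g}\circ a$ on arrows of degree $h$.

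A linearization is now a group homomorphism $\chi\colon G\to\mathsf{Aut}_{\widetilde\D}(X)$ with $\chi_g$ of degree $g$. A morphism in $\D^G$ is an arrow $f$ of degree $1$ with $f\chi_g=\psi_gf$. By \eqref{eq:functor}, a $G$-functor $F$ extends to a degree-preserving functor $\widetilde F(a)=\sigma_g\circ Fa$, and $F^G(X,\chi)=(FX,\widetilde F\chi)$.

\begin{lem}[{cf.\ \cite[Lemma~2.19]{Sun}}]\label{lem:adj}
Let $H$ be a left (resp.\ right) adjoint of a $G$-functor $F\colon\D\to\E$. Then $H$ lifts to a left (resp.\ right) adjoint $H^G$ of $F^G$ with the same unit and counit. In particular, if one of $F$ and $H$ is fully faithful, so is its lift.
\end{lem}

\begin{proof}
Let $H\dashv F$ with unit $\eta$. The map
\[
\Hom_{\widetilde\D}(HY,X)\longrightarrow\Hom_{\widetilde\E}(Y,FX),\qquad a\longmapsto\widetilde F(a)\,\eta_Y,
\]
preserves degrees, is natural in $X\in\widetilde\D$, and is bijective in degree $1$. Naturality along the isomorphism $t_g\colon X^g\to X$ shows that it is bijective in degree $g$. So $\eta_Y$ is a universal arrow for $\widetilde F$, and $H$ extends to a degree-preserving left adjoint $\widetilde H$ of $\widetilde F$ with the same unit and counit.

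Put $H^G(Y,\psi)=(HY,\widetilde H\psi)$. The unit and counit are natural for arrows of every degree, so they commute with linearizations. The triangle identities are inherited. For a right adjoint with counit $\varepsilon$, argue in the same way with $a\mapsto\varepsilon_Y\widetilde F(a)$ and $t_{g^{-1}}$. The last claim holds because full faithfulness of an adjoint amounts to invertibility of the unit or counit.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~3.8]{Elagin} and \cite[Lemma~2.14]{Sun}}]\label{lem:ind}
The functor $\For$ has a two-sided adjoint $\Ind\colon\D\to\D^G$ with the following properties.
\begin{itemize}
\item[(i)] $\Id_\D$ is a retract of $\For\Ind$.
\item[(ii)] If $|G|$ is invertible in $\D$, then $\Id_{\D^G}$ is a retract of $\Ind\For$.
\item[(iii)] $F^G\Ind\cong\Ind F$ for every $G$-functor $F$.
\end{itemize}
\end{lem}

\begin{proof}
Let $I=\bigoplus_{h\in G}X^h$. Composing the projections with $t_h$ and the inclusions with $t_h^{-1}$ gives arrows $\pi_h\colon I\to X$ of degree $h$ and $\iota_h\colon X\to I$ of degree $h^{-1}$. They are natural in $X\in\D$ and satisfy the biproduct identities. The arrows $\phi_g=\sum_h\iota_h\pi_{hg}$ satisfy
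\[
\pi_h\phi_g=\pi_{hg},\qquad \phi_g\iota_{hg}=\iota_h .
\]
Hence they form a linearization, and we set $\Ind X=(I,\phi)$.

Let $(Y,\psi)\in\D^G$. A morphism $f\colon Y\to I$ is equivariant if and only if $\pi_{hg}f=\pi_hf\psi_g$ for all $g,h$, that is, $\pi_hf=\pi_1f\psi_h$ for all $h$. Likewise, $f'\colon I\to Y$ is equivariant if and only if $f'\iota_h=\psi_h^{-1}f'\iota_1$ for all $h$. Thus $f\mapsto\pi_1f$ and $f'\mapsto f'\iota_1$ are the two adjunction bijections.

Part (i) follows from $\pi_1\iota_1=\mathrm{id}$. For (ii), the unit $\sum_h\iota_h\psi_h$ of the first adjunction, followed by the counit $\sum_h\psi_h^{-1}\pi_h$ of the second, is $|G|\cdot\mathrm{id}_Y$. For (iii), the natural isomorphism $s=\bigoplus_h\sigma_h\colon FI\to\bigoplus_h(FX)^h$ is equivariant, since $\pi_hs=\widetilde F(\pi_h)=\widetilde F(\pi_1\phi_h)=\pi_1s\,\widetilde F(\phi_h)$.
\end{proof}

\section{Equivariant Recollements}\label{sec:rec}

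This section contains the proof of Theorem~A. Let $\eta\colon\Id\to\e\mathsf l$ and $\varepsilon\colon\mathsf l\e\to\Id$ be the unit and counit. Since $\mathsf l$ is fully faithful, $\eta$ is invertible, and so is $\e\varepsilon=(\eta\e)^{-1}$.

\begin{lem}\label{lem:cancel}
For functors $S,T\colon\C\to\C$, every natural isomorphism $\alpha\colon S\e\to T\e$ equals $\beta\e$ for a unique natural isomorphism $\beta\colon S\to T$.
\end{lem}

\begin{proof}
Take $\beta=(T\eta)^{-1}\circ\alpha\mathsf l\circ S\eta$. Then $\beta\e=T\e\varepsilon\circ\alpha\mathsf l\e\circ(S\e\varepsilon)^{-1}=\alpha$ by naturality. Uniqueness holds because $\e$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(i)$\Rightarrow$(ii). If $\e X=0$, then $\e(X^g)\cong(\e X)^g=0$.

(ii)$\Rightarrow$(i). As $\e$ is exact and inverts $\varepsilon_X$, the kernel and cokernel of $\varepsilon_X$ lie in $\A$. By (ii), the exact functor $\e\rho_g$ kills them, so it also inverts $\varepsilon_X$. Define
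\[
\bar\rho_g=\e\rho_g\mathsf l,\qquad \sigma_g=(\e\rho_g\varepsilon)^{-1}\colon\e\rho_g\longrightarrow\bar\rho_g\e .
\]
By Lemma~\ref{lem:cancel} there are unique isomorphisms $\bar\theta_{g,h}\colon\bar\rho_g\bar\rho_h\to\bar\rho_{hg}$ for which $(\e,\sigma)$ satisfies \eqref{eq:functor}. Since $\bar\rho_1\cong\Id$, each $\bar\rho_g$ is an equivalence with quasi-inverse $\bar\rho_{g^{-1}}$.

To check \eqref{eq:action}, let $\Theta$ be either side of that equation for $\theta$, and let $\bar\Theta$ be the same side for $\bar\theta$. Naturality and two applications of \eqref{eq:functor} give
\[
\bar\Theta\e\circ\bigl(\bar\rho_g\bar\rho_h\sigma_k\circ\bar\rho_g\sigma_h\rho_k\circ\sigma_g\rho_h\rho_k\bigr)=\sigma_{khg}\circ\e\Theta .
\]
The two choices of $\Theta$ agree. Hence so do the two choices of $\bar\Theta\e$, and by Lemma~\ref{lem:cancel} so do those of $\bar\Theta$. This proves (i).

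When (i) and (ii) hold, both $\e$ and the inclusion $\mathsf i$ are $G$-functors. Lemma~\ref{lem:adj} gives $\mathsf q^G\dashv\mathsf i^G\dashv\mathsf p^G$ and $\mathsf l^G\dashv\e^G\dashv\mathsf r^G$, with $\mathsf i^G,\mathsf l^G,\mathsf r^G$ fully faithful. Finally, $\e^G(X,\chi)=0$ means that $X\in\A$, so $\Ker\e^G=\A^G$.
\end{proof}

\section{Equivariant Singular Equivalences}\label{sec:sing}

Here we prove Theorem~B. The first subsection involves no group.

\subsection{Negligible Complexes}

Let $\D$ be an abelian category. Its singularity category is obtained from $\Kb(\D)$ by two Verdier quotients: first by the acyclic complexes, then by the complexes of projectives. This makes sense whether or not $\D$ has enough projectives (in a larger universe, if necessary). All complexes below are bounded, and \emph{functors are always applied to complexes termwise}.

\begin{defn}
A complex $X$ over $\D$ is \textbf{negligible}, written $X\sim0$, if it is a zero object of $\Dsg(\D)$. An additive functor $F\colon\D\to\E$ of abelian categories is \textbf{singularly conservative} if, for every complex $X$ over $\D$,
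\[
X\sim0\iff FX\sim0 .
\]
\end{defn}

We need only the following formal properties of Verdier quotients.
\begin{itemize}
\item[(V1)] A retract of a negligible complex is negligible. A chain map with negligible cone is invertible in $\Dsg(\D)$.
\item[(V2)] Any additive functor $F$, exact or not, gives a triangle functor $\Kb(\D)\to\Kb(\E)$. By the universal property of the two quotients, it descends to a triangle functor $\Dsg(F)\colon\Dsg(\D)\to\Dsg(\E)$ if and only if it preserves negligible complexes. It suffices to check this on acyclic complexes and on complexes of projectives.
\item[(V3)] A natural transformation between two functors that descend also descends. Indeed, every morphism in $\Dsg(\D)$ is a composite of chain maps and inverses of chain maps.
\end{itemize}
For exact $F$, the functor $\Dsg(F)$ in (V2) is the usual one induced by $\Db(F)$.

\begin{prop}\label{prop:key}
Let $F\colon\D\to\E$ be an exact functor of abelian categories with a fully faithful left adjoint $L$. Then $F$ induces a singular equivalence if and only if it is singularly conservative. In that case $\Dsg(L)$ exists and is a quasi-inverse of $\Dsg(F)$.
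\end{prop}

\begin{proof}
The condition is necessary, because an equivalence preserves and reflects zero objects.

Conversely, let $F$ be singularly conservative. The unit $\eta\colon\Id\to FL$ is invertible, so $Y\sim0$ implies $FLY\sim0$, and hence $LY\sim0$. By (V2) and (V3), the functors $F$ and $L$, the unit $\eta$ and the counit $\varepsilon$ all descend to the singularity categories. For a complex $X$, the chain map $F\varepsilon_X=\eta_{FX}^{-1}$ is an isomorphism, so
\[
F(\mathsf{Cone}\,\varepsilon_X)\cong\mathsf{Cone}(F\varepsilon_X)\sim0 .
\]
Therefore $\mathsf{Cone}\,\varepsilon_X\sim0$, and $\varepsilon_X\colon LFX\to X$ is invertible in $\Dsg(\D)$ by (V1). Thus $\eta$ and $\varepsilon$ exhibit $\Dsg(F)$ and $\Dsg(L)$ as quasi-inverse triangle equivalences.
\end{proof}

\subsection{Passing to Equivariant Categories}

\begin{lem}\label{lem:transfer}
Let $G$ act on an abelian category $\D$. Then $\Ind$ is singularly conservative. If $|G|$ is invertible in $\D$, so is $\For$.
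\end{lem}

\begin{proof}
The two functors are adjoint on both sides, so they are exact. Each has an exact right adjoint, so it preserves projectives. By (V2), both preserve negligible complexes. If $\Ind X\sim0$, then $\For\Ind X\sim0$, and $X$ is a retract of this complex by Lemma~\ref{lem:ind}(i). Hence $X\sim0$. For the second claim, exchange the two functors and use Lemma~\ref{lem:ind}(ii).
\end{proof}

Theorem~B is a special case of the next result, which uses only two of the six functors of a recollement.

\begin{thm}\label{thm:main}
Let $G$ act on abelian categories $\B$ and $\C$, and let $\e\colon\B\to\C$ be an exact $G$-functor with a fully faithful left adjoint $\mathsf l$. If $\e^G$ induces a singular equivalence, then so does $\e$. The converse holds if $|G|$ is invertible in $\B$.
\end{thm}

\begin{proof}
The exact functor $\e^G$ has a fully faithful left adjoint by Lemma~\ref{lem:adj}. By Proposition~\ref{prop:key}, each of $\e$ and $\e^G$ therefore induces a singular equivalence exactly when it is singularly conservative.

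Suppose that $\e^G$ is singularly conservative. For a complex $X$ over $\B$, Lemmas~\ref{lem:transfer} and~\ref{lem:ind}(iii) give
\[
X\sim0\iff\Ind X\sim0\iff\e^G\Ind X\cong\Ind\e X\sim0\iff\e X\sim0 .
\]

Suppose that $\e$ is singularly conservative and that $|G|$ is invertible in $\B$. Then $|G|$ is invertible in $\C$, as $\e$ is essentially surjective. For a complex $Y$ over $\B^G$, Lemma~\ref{lem:transfer} gives
\[
Y\sim0\iff\For Y\sim0\iff\e\For Y=\For\e^GY\sim0\iff\e^GY\sim0 .\qedhere
\]
\end{proof}

\begin{rem}
In \cite[Section~6]{KKP} the equivalence $\Dsg(\e^G)$ is also compared with $\Dsg(\e)^G$. This comparison is formal as well. Assume that $\e$ and $\e^G$ induce singular equivalences. By (V2) and (V3), the actions descend to $\Dsg(\B)$ and $\Dsg(\C)$, and $\Dsg(\e)$ is a $G$-functor. Lemma~\ref{lem:adj} shows that $\Dsg(\e)^G$ is an equivalence. The linearizations form natural isomorphisms $\For\to\rho_g\For$, which descend and lift $\Dsg(\For)$ to the comparison functor $K_\B\colon\Dsg(\B^G)\to\Dsg(\B)^G$. We have
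\[
K_\C\circ\Dsg(\e^G)=\Dsg(\e)^G\circ K_\B ,
\]
since both sides send a complex $(X,\chi)$ to $(\e X,\sigma\circ\e\chi)$ and a chain map $f$ to $\e f$.
\end{rem}

\section{Applications and Examples}\label{sec:app}

We close with two consequences, and an example showing that the remaining hypothesis in Theorem~B cannot be omitted.

\subsection{The Projective Dimension Criterion}

In a category with enough projectives, an object $X$ is negligible exactly when it has finite projective dimension. Indeed, a negligible $X$ is a retract in $\Db$ of a bounded complex of projectives, so $\Ext^n(X,-)=0$ for large $n$; the converse is clear. The following corollary therefore contains \cite[Theorem~5.2]{PSS} and \cite[Theorem~2.1]{ChenSchur}.

\begin{cor}
An exact functor $\e\colon\B\to\C$ with a fully faithful left adjoint $\mathsf l$ induces a singular equivalence if and only if $\e P\sim0$ for all $P\in\Proj\B$ and $A\sim0$ for all $A\in\Ker\e$.
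\end{cor}

\begin{proof}
Both conditions hold if $\e$ is singularly conservative. For the converse, note that a complex is negligible if all its terms are, or if all its cohomology objects are, as one sees by truncation.

By the first condition and (V2), $\e$ preserves negligible complexes. By the second, $X\sim0$ whenever $\e X$ is acyclic. This applies to the cone of the counit, and to $\mathsf lY$ for acyclic $Y$. Since $\mathsf l$ also preserves projectives, it preserves negligible complexes by (V2). Thus $\e X\sim0$ implies $\mathsf l\e X\sim0$, and hence $X\sim0$. Now apply Proposition~\ref{prop:key}.
\end{proof}

\subsection{Skew Group Rings}

For Artin algebras the next statement is in \cite[Section~6]{KKP}. For noetherian rings the singularity category need not be idempotent complete \cite{OrlovIdem}, and the right adjoint $\mathsf r$ need not preserve finitely generated modules. Theorem~\ref{thm:main} requires neither property.

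\begin{cor}
Let $G$ act by automorphisms on a right noetherian ring $R$ in which $|G|$ is invertible, and let $e\in R$ be an idempotent fixed by $G$. Multiplication by $e$ induces a singular equivalence between $\smod R$ and $\smod eRe$ if and only if it induces one between $\smod RG$ and $\smod (eRe)G$.
\end{cor}

\begin{proof}
For an $R$-module $M$, every $eRe$-submodule $N$ of $Me$ satisfies $N=(NR)e$. So $Me$ is noetherian whenever $M$ is, and taking $M=eR$ shows that $eRe$ is right noetherian. Hence $\e=(-)e\colon\smod R\to\smod eRe$ is an exact functor of abelian categories, with fully faithful left adjoint $-\otimes_{eRe}eR$.

The group acts on both categories by twisting scalars, and $\e$ commutes with these actions because $e$ is fixed. A linearized module is the same as a module over the skew group ring, and under this identification $\e^G$ is again multiplication by $e$. Apply Theorem~\ref{thm:main}.
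\end{proof}

\begin{exam}
Let $k$ be a field of characteristic $p>0$, and let the cyclic group $G$ of order $p$ act trivially on the recollement with $\A=\B=\smod k$ and $\C=0$. Then $\Dsg(\B)=0=\Dsg(\C)$, so $\e$ induces a singular equivalence. However, $\B^G\simeq\smod k[x]/(x^p)$ contains the module $k$, which has infinite projective dimension. Thus $\Dsg(\B^G)\neq0=\Dsg(\C^G)$, and the implication (i)$\Rightarrow$(ii) of Theorem~B can fail when $|G|$ is not invertible.
\end{exam}

\end{document}
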